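\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\def\p{\partial}
\def\e{\epsilon}
\def\R{\mathbb R}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\II{\mathrm{II}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cp}{cap}

\begin{document}
\title{Massive rings and the existence of horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 83C57; Secondary 53C21, 53E10}

\begin{abstract}
We give a sufficient condition for the existence of a horizon in time symmetric initial data which involves only the density and the shape of the matter. A solid torus is enclosed by a stable minimal surface if its mass per unit length exceeds $1/8$ by an explicit amount, which tends to zero as the torus becomes thin. No symmetry is assumed, and the constant $1/8$ is sharp. It follows that every closed cosmic string with deficit angle greater than $\pi$ lies inside a horizon. There is also a version for the Brown--York mass. The proof combines a conformally invariant inequality for $3$-harmonic functions with mean curvature flow.
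\end{abstract}

\maketitle

\section{Introduction}

This paper is about conditions under which matter at a moment of time symmetry has to lie inside a black hole. The initial data are then a Riemannian three-manifold whose scalar curvature $R$ is $16\pi$ times the matter density. A \emph{horizon} is a closed minimal surface bounding a compact region, and it \emph{encloses} the sets in the interior of that region.

Thorne's hoop conjecture \cite{T} predicts a horizon once a mass is confined to a region whose circumference, in every direction, is at most a fixed multiple of the mass. The basic theorem of this kind is due to Schoen and Yau \cite{SY}: a lower bound for the density on a region of large enough radius forces an apparent horizon. It has been extended to other notions of radius and to higher dimensions by Hirsch, Kazaras, Khuri and Zhang \cite{HKKZ}. However, no time symmetric data satisfy the hypotheses of these theorems. The radius they require is larger than the lower bound for $R$ allows; see the introduction of \cite{HKKZ}.

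For time symmetric data, criteria in terms of the matter are known in spherical symmetry \cite{BMO}, and for classes of conformally flat or axially symmetric data \cite{Ma,KX}. Frolov, Israel and Unruh \cite{FIU} solved the constraint equation for a circular string momentarily at rest, and the deficit angle $\pi$ appears as the threshold for a horizon in their explicit family. Shi and Tam \cite{ST} found a criterion without symmetry by comparing the Brown--York mass of a domain with the Hawking masses of minimizing hulls inside it; see also \cite{ALY}. To apply it one has to produce a surface of large Hawking mass, and to control curvature and injectivity radius around that surface.

We will prove a criterion of the Schoen--Yau type which time symmetric data do satisfy. Let $(\Omega,g)$ be compact and simply connected, with $R\ge0$ and with connected, strictly mean convex boundary. A \emph{ring} is a solid torus $K$ in the interior of $\Omega$, possibly knotted. Its mass per unit length $\mu(K)$ is the least integral of the density over a cross-section. We measure its thickness by a conformal capacity $\tau(K)$, which is of order $(\log(L/\ell))^{-2}$ for a tube of radius $\ell$ and size $L$. The main result (Corollary \ref{ringcor}) is that
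\begin{equation}\label{main}
\mu(K)>\frac18+\frac\pi4\,\tau(K)\quad\Longrightarrow\quad K\text{ is enclosed by a horizon.}
\end{equation}
For a thin uniform hoop of proper mass $M$ and circumference $C$, the condition is essentially $C<8M$. No upper bound for the curvature and no bound for the injectivity radius is needed.

The constant $1/8$ cannot be lowered: there are asymptotically flat manifolds with $R\ge0$ and no closed minimal surface which contain rings with $\mu$ arbitrarily close to $1/8$ and $\tau$ arbitrarily small. The condition $R\ge0$ by itself gives $\mu\le\frac14+\frac\pi4\tau$, and the constant $1/4$ is sharp as well. So the threshold for a horizon is exactly half of the universal bound, and this is why \eqref{main} is not vacuous. To our knowledge, \eqref{main} is the first sharp criterion for time symmetric data without symmetry that is stated in terms of density and size alone. It is effective for thin closed configurations; we do not obtain a criterion for round bodies.

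We give two applications. A closed cosmic string of arbitrary shape, in arbitrary surroundings, lies inside a horizon if its deficit angle exceeds $\pi$. Thus the threshold of \cite{FIU} is universal. Also, for a ring with flat boundary, $\mu$ can be replaced by the Brown--York mass per unit length, and then nothing is assumed about the interior of the ring.

The paper is arranged as follows. In Section 2 we define $\mu$ and $\tau$, construct the examples, and prove the basic inequality. In Section 3 we prove \eqref{main}, in a form which covers general compact sets and allows $R$ to change sign. The applications are in Section 4.

The method is based on the Gauss--Bonnet formula. In a conformally long region with $R\ge0$, some separating surface satisfies $\frac12\int R\le2\pi\chi$ up to a small error. Such a surface crosses a ring twice, and $\chi\le2$ leads to the constant $1/4$. If the ring is not inside a horizon, mean curvature flow produces a mean convex ball which contains the ring and almost touches it. Near the point of contact the separating surfaces in this ball still cross the ring twice, but they have boundary. So $\chi\le1$, and we get $1/8$. The level set computation follows Stern \cite{S} and Bray and Stern \cite{BS}, and the resulting inequality is a conformal relative of Gromov's band inequalities \cite{G}. Level sets of $p$-harmonic functions were applied to mass by Jezierski and Kijowski \cite{JK}. The regularization and the cut-off near critical points are as in \cite{AMMO}, and as in the work of Mazurowski and Yao \cite{MY} on $3$-harmonic functions. The results on mean curvature flow are taken from \cite{BH,HK,W}.

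\section{Mass per unit length of a ring}

Throughout, $(\Omega,g)$ is a smooth, compact, simply connected Riemannian three-manifold with connected boundary. We assume that $\p\Omega$ has positive mean curvature for the outward normal. For example, $\Omega$ may be the region inside a large coordinate sphere in a simply connected asymptotically flat manifold with one end. We write $R=R^+-R^-$ with $R^\pm=\max(\pm R,0)$, and put
$$\rho=\frac{R^+}{16\pi}.$$
A \emph{continuum} is a nonempty compact connected set. By a \emph{patch} we mean a compact subset of a smooth embedded surface.

\begin{defi}\label{condenser}
Let $K$ be a continuum in the interior of $\Omega$. A \emph{condenser} for $K$ is a triple $\cC=(A,B,Z)$ of continua such that
$$A,B\subset K,\qquad B\subset Z\subset\Omega\setminus A,\qquad Z\cap\p\Omega\ne\emptyset .$$
A \emph{test function} for $\cC$ is a Lipschitz function $f$ on $\Omega$ which equals $0$ near $A$ and $1$ near $Z$. A \emph{cut} is a patch $F\subset K\setminus(A\cup B)$ which meets every path in $K$ from $A$ to $B$. We define
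$$\Cp(\cC)=\inf_f\int_\Omega|\nabla f|^3\,dV,\qquad \lambda(\cC)=\inf_F\int_F\rho\,dA,$$
where $f$ ranges over test functions and $F$ over cuts.
\end{defi}

The capacity $\Cp(\cC)$ depends only on the conformal class of $g$.

\begin{defi}
A \emph{ring} is a smoothly embedded solid torus $K$ in the interior of $\Omega$. A \emph{cross-section} is a patch $F\subset K$ which meets every loop in $K$ that is not contractible in $K$. We define
$$\mu(K)=\inf_F\int_F\rho\,dA,\qquad \tau(K)=\sup_{x\in K}\ \inf_{\cC}\ \Cp(\cC).$$
Here $F$ ranges over cross-sections. The condenser $\cC=(A,B,Z)$ ranges over those in which $A$ and $B$ are disjoint meridian discs, $x\in A$, and $Z$ is the union of $B$ and an arc from $B$ to $\p\Omega$.
\end{defi}

Two disjoint meridian discs divide $K$ into two pieces, and a noncontractible loop crosses each piece from one disc to the other. So a cut is the disjoint union of two cross-sections. For the condensers in the definition of $\tau$ we therefore have
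\begin{equation}\label{twice}
\lambda(\cC)\ge2\mu(K).
\end{equation}

We record how to estimate these quantities. Suppose that $A$ lies in the open ball $B_y(\ell)$, that $Z$ misses the closed ball $\overline{B_y(L)}$, and that $|B_y(r)|\le\frac{4\pi}3\Theta r^3$ for $\ell\le r\le L$. Put $T=\log(L/\ell)$. Taking $f=T^{-1}\log(\dist(y,\cdot)/\ell)$ between the two spheres and integrating by parts gives
\begin{equation}\label{capbound}
\Cp(\cC)\le4\pi\Theta\Big(\frac1{T^2}+\frac1{3T^3}\Big).
\end{equation}
In particular, let $K_r$ be the tube of radius $r$ about a fixed embedded closed curve, taken in a fixed smooth metric $g_0$. If the metrics $g_r$ are uniformly bi-Lipschitz to $g_0$ on a fixed neighborhood of the curve, then
\begin{equation}\label{thin}
\tau(K_r,g_r)=O\big((\log r)^{-2}\big)\qquad\text{as }r\to0.
\end{equation}
To see this, let $A$ be the normal disc through $x$, let $B$ be a normal disc at a fixed distance from it, and apply \eqref{capbound} in $g_0$.

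Next, suppose that $K$ contains a solid torus $D\times S^1$ whose circles $\{y\}\times S^1$ are not contractible in $K$. Suppose that on it $g=g_D+b^2d\theta^2$, with $b$ a function on $D$, and that $R\ge2\cK\ge0$, where $\cK$ is the Gauss curvature of $g_D$. Every cross-section meets each of these circles, and the projection to $D$ does not increase area. Hence
\begin{equation}\label{warped}
\mu(K)\ge\frac1{8\pi}\int_D\cK\,dA.
\end{equation}

The following examples show which values of $\mu$ can occur for thin rings.

\begin{prop}\label{examples}
Let $\e>0$.
\begin{enumerate}
\item[(a)] There is an asymptotically flat metric on $\R^3$ with $R\ge0$ which has no closed minimal surface and contains a ring with $\mu>\frac18-\e$ and $\tau<\e$.
\item[(b)] There is an asymptotically flat metric on $\R^3$ with $R\ge0$ which contains a ring with $\mu>\frac14-\e$ and $\tau<\e$, and which is scalar flat outside a slightly larger ring.
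\end{enumerate}
\end{prop}

\begin{proof}
(a) We use convex graphs in $\R^4$. Let $(s,\theta,x_3)$ be cylindrical coordinates on $\R^3$. Fix $\Lambda>0$, and let $f_0$ be $\Lambda$ times the distance to the disc $\{s\le1,\ x_3=0\}$. For small $\ell>0$ put
$$f_\ell=f_0*\phi_\ell+\ell|x|^2,$$
where $\phi_\ell$ is a radial mollifier supported in $\{|x|\le\ell\}$. Let $f$ be the regularized maximum of $f_\ell$ and $h=(\Lambda+2)(|x|^2-10)$, equal to the true maximum where the two differ by at least $1$. Then $f$ is smooth with positive definite Hessian. It equals $f_\ell$ for $|x|\le3$, and it equals $h$ for $|x|\ge r_1-1$ if $r_1$ is large.

The metric $g=dx^2+df^2$ has positive sectional curvature. For $r=|x|\ge r_1$ it has the form
$$\Big(1-\frac{2m(r)}r\Big)^{-1}dr^2+r^2d\sigma^2,\qquad m=\frac r2\,\frac{h'^2}{1+h'^2},$$
and $m$ is increasing. For $r\ge r_1+1$ we multiply $m'$ by a cut-off function, so that $m$ becomes constant for large $r$. This preserves $m<r/2$ and $R=4m'/r^2\ge0$. The new metric, still called $g$, is Schwarzschild near infinity.

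The spheres $\{|x|=r\}$ with $r\ge r_1$ have positive mean curvature. So a closed minimal surface would lie in $\{|x|<r_1\}$. There the $g$-Hessian of $f$ is $(1+|Df|^2)^{-1}D^2f>0$, and $f$ would be strictly subharmonic on the surface. Hence there is no closed minimal surface.

Let $D_\ell$ be the disc of radius $\sqrt\ell$ about $y_0=(1,0)$ in the $(s,x_3)$ half-plane, and let $K$ be the ring obtained by rotating it. Since $|Df|\le\Lambda+1$ on $\{|x|\le3\}$, \eqref{thin} gives $\tau(K)\to0$ as $\ell\to0$. The half-planes are totally geodesic, so $R\ge2\cK\ge0$ on $K$.

Let $P=\{p\in\R^2:|p|<\Lambda,\ p_1>0\}$. Near $y_0$ we have $f_0(y)=\sup_{p\in P}p\cdot(y-y_0)$. So for $p\in P$,
$$f_0(y)-p\cdot(y-y_0)\ge\dist(p,\p P)\,|y-y_0| .$$
Also $|f-f_0|=O(\ell)$ on $D_\ell$. Hence for small $\ell$ the function $f(y)-p\cdot(y-y_0)$ has an interior minimum in $D_\ell$, that is, $p\in Df(D_\ell)$. The total curvature of a convex graph is the area of its Gauss image. By \eqref{warped} and Fatou's lemma,
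$$\liminf_{\ell\to0}\mu(K)\ge\frac1{8\pi}\int_P\frac{dp}{(1+|p|^2)^{3/2}}=\frac18\Big(1-\frac1{\sqrt{1+\Lambda^2}}\Big).$$
Now take $\Lambda$ large and then $\ell$ small.

(b) Fix $0<\alpha<\min(4\e,1)$. Let $\beta$ be smooth and nonincreasing, with $\beta=1$ near $0$ and $\beta=\alpha$ on $[\ell,\infty)$. Put $a(t)=\int_0^t\beta(s)\cos s\,ds$. Then
$$g=dt^2+a(t)^2d\varphi^2+\cos^2t\,d\theta^2,\qquad 0\le t\le\frac\pi2,$$
is a smooth metric on $S^3$, with
$$R=-\frac{2a''}a+2+\frac{2a'}a\tan t>-\frac{2a''}a\ge0 .$$
For $K=\{t\le\ell\}$, \eqref{warped} gives $\mu(K)\ge\frac14(1-\alpha\cos\ell)>\frac14-\e$.

Let $0\le\zeta\le1$ be a smooth function which equals $1$ on $K$ and is supported in $\{t<2\ell\}$. Let $G>0$ be the Green's function of $-8\Delta+(1-\zeta)R$ with pole at a point $p\in\{t=\pi/2\}$. The metric $G^4g$ on $S^3\setminus\{p\}$ is asymptotically flat, with scalar curvature $\zeta RG^{-4}$. The conformal change preserves $R\,dA$ on surfaces in $K$, and it preserves capacities. Since $\alpha\sin t\le a\le\sin t$, \eqref{thin} gives $\tau(K)<\e$ for small $\ell$.
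\end{proof}

The metrics in (b) are smooth analogues of the data in \cite{FIU}. We now come to the inequality on which the rest of the paper depends.

\begin{lemm}\label{band}
Let $(E,g)$ be a compact, simply connected Riemannian three-manifold whose boundary is connected and has nonnegative mean curvature. Let $V_0,V_1\subset E$ be nonempty, connected and relatively open. Let $f$ be a Lipschitz function with $f=0$ on $V_0$ and $f=1$ on $V_1$, and put $J=\int_E|\nabla f|^3$. Suppose that
$$\frac12\int_\Sigma R^+\,dA\ge\sigma$$
for every compact, properly embedded surface $\Sigma\subset E\setminus(V_0\cup V_1)$ which separates $V_0$ from $V_1$. Then
\begin{equation}\label{bandineq}
\sigma\le2\pi\chi_0+4\pi^2J+\|R^-\|_{L^{3/2}(E)}\,J^{1/3},
\end{equation}
where $\chi_0=1$ if both $V_0$ and $V_1$ meet $\p E$, and $\chi_0=2$ otherwise.
\end{lemm}

\begin{proof}
Fix $\e>0$. Let $u$ minimize $\int_E(|\nabla u|^2+\e^2)^{3/2}$ among functions in $W^{1,3}(E)$ which equal $0$ on $V_0$ and $1$ on $V_1$. The minimizer is unique by strict convexity, and $0\le u\le1$ by truncation. Write
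$$q=|\nabla u|,\qquad w=(q^2+\e^2)^{1/2},\qquad J_\e=\int_E(|\nabla f|^2+\e^2)^{3/2}.$$
Then $\int_Ew^3\le J_\e$. Let $n$ be the outward normal of $\p E$. On $U=E\setminus(\overline V_0\cup\overline V_1)$, $u$ is a bounded weak solution of
\begin{equation}\label{pde}
\dv(w\nabla u)=0,\qquad \p_nu=0\ \text{ on }U\cap\p E .
\end{equation}
By \cite{L} it is locally $C^{1,\gamma}$ on $U$, up to $U\cap\p E$. By Schauder theory it is smooth there.

\emph{Step 1: the level sets.} We first check that $u$ is continuous on $E$, by the classical oscillation argument. Let $y\in\overline V_0$, and let $S_r$ be the sphere or hemisphere of radius $r$ about $y$ in a coordinate chart. As $V_0$ is open and connected, it meets $S_r$ in a nonempty open subset for all small $r$. For almost every such $r$, Morrey's inequality on $S_r$ gives
$$m_r^3\le Cr\int_{S_r}q^3,\qquad m_r:=\max_{S_r}u .$$
So $\int_0m_r^3\,dr/r<\infty$, and $m_r\to0$ along a sequence $r\to0$. Replacing $u$ by $\min(u,m_r)$ inside $S_r$ does not increase the energy. By uniqueness, $u\le m_r$ inside $S_r$. Thus $u$ is continuous at $y$, with value $0$. The same argument applies to $1-u$ on $\overline V_1$.

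Let $0<t<1$. By the strong maximum principle and the Hopf lemma, every component of $\{u<t\}$ meets $\overline V_0$. So $\{u<t\}$ is connected, and similarly $\{u>t\}$ is connected.

By Sard's theorem, almost every $t\in(0,1)$ is a regular value of $u$ and of $u|_{\p E}$. For such $t$, $\Sigma_t=\{u=t\}$ is a compact properly embedded surface separating $V_0$ from $V_1$, and it meets $\p E$ orthogonally. It is connected, since otherwise some loop would cross one of its components exactly once. If both $V_0$ and $V_1$ meet $\p E$, then $u$ takes the values $0$ and $1$ on the connected set $\p E$, so $\Sigma_t$ has nonempty boundary. In all cases
\begin{equation}\label{euler}
\chi(\Sigma_t)\le\chi_0 .
\end{equation}
By \eqref{pde}, the flux $\Phi=\int_{\Sigma_t}wq$ does not depend on the regular value $t$. The coarea formula then gives
\begin{equation}\label{flux}
\int_{\Sigma_t}q^2\le\Phi=\int_{\{0<u<1\}}wq^2\le J_\e .
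\end{equation}

\emph{Step 2: pointwise estimates.} We work on $U\cap\{q>0\}$. Let $\nu=\nabla u/q$. Let $\II$, $H=\dv\nu$ and $\cK$ be the second fundamental form, the mean curvature and the Gauss curvature of the level sets, and let $\nabla^T$ be the gradient along them. With $s=q^2/w^2\in[0,1]$ and $u_{\nu\nu}=\nabla^2u(\nu,\nu)$, equation \eqref{pde} reads
\begin{equation}\label{mean}
qH=\Delta u-u_{\nu\nu}=-(1+s)u_{\nu\nu}.
\end{equation}
Consider the vector field
$$Y=\nabla q-(\Delta u)\nu=\nabla^Tq-qH\nu .$$
By \eqref{mean},
\begin{equation}\label{sign}
\langle Y,\nabla u\rangle=-q^2H,\qquad\langle Y,\nabla q\rangle=|\nabla^Tq|^2+(1+s)u_{\nu\nu}^2\ge0 .
\end{equation}
We have $|\nabla^2u|^2-|\nabla q|^2=q^2|\II|^2+|\nabla^Tq|^2$. So the Bochner formula and \eqref{mean} give
\begin{align*}
\dv Y&=q|\II|^2+\frac{|\nabla^Tq|^2}q+q\Ric(\nu,\nu)-H\Delta u\\
&\ge q\Big(|\II|^2-H^2+\frac{H^2}{1+s}+\Ric(\nu,\nu)\Big)\\
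&\ge q\Big(|\II|^2-\frac{H^2}2+\Ric(\nu,\nu)\Big).
\end{align*}
Now use $|\II|^2\ge H^2/2$ and the Gauss equation $2\Ric(\nu,\nu)=R-2\cK+H^2-|\II|^2$. We obtain the two bounds
\begin{equation}\label{divY}
\dv Y\ge q\Ric(\nu,\nu),\qquad \dv Y\ge q\Big(\frac R2-\cK+\frac{H^2}4\Big).
\end{equation}

Let $\psi\in C_c^\infty(0,1)$ with $|\psi|\le1$, and put
$$Q=\dv\big(\psi(u)^2Y\big)=\psi^2\dv Y-2\psi\psi'q^2H .$$
The support of $\psi(u)$ is compact in $U$, and $q|H|$ is bounded on it by \eqref{mean}. So the first bound in \eqref{divY} gives $Q\ge-Cq$. The second bound, together with $2\psi\psi'q^2H\le\frac14\psi^2qH^2+4\psi'^2q^3$, gives
\begin{equation}\label{Q}
Q\ge\psi^2q\Big(\frac R2-\cK\Big)-4\psi'^2q^3 .
\end{equation}

Let $\II_\p$ and $H_\p\ge0$ be the second fundamental form and the mean curvature of $\p E$. Let $k$ be the geodesic curvature of the boundary of a level set. Since the level sets meet $\p E$ orthogonally, $k=H_\p-\II_\p(\nu,\nu)$. Differentiating $\langle\nabla u,n\rangle=0$ along $\nabla u$ gives
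\begin{equation}\label{bdry}
\langle Y,n\rangle=\p_nq=-q\,\II_\p(\nu,\nu)\le qk\qquad\text{on }\p E .
\end{equation}

\emph{Step 3: integration.} Let $\eta_i$ be smooth nondecreasing functions which vanish near $0$ and increase to $1$ on $(0,\infty)$. Apply the divergence theorem to the smooth vector field $\eta_i(q)\psi(u)^2Y$. By \eqref{sign} the term containing $\eta_i'$ is nonnegative, so
$$\int_E\eta_i(q)\,Q\le\int_{\p E}\eta_i(q)\,\psi^2\langle Y,n\rangle .$$
We have $Q\ge-Cq$ and $|\langle Y,n\rangle|\le Cq$. So we may let $i\to\infty$, and then apply the coarea formula on $E$ and on $\p E$. This yields
$$\int_0^1\bigg(\int_{\Sigma_t}\frac Qq-\int_{\p\Sigma_t}\psi^2\,\frac{\langle Y,n\rangle}q\bigg)dt\le0 .$$
For regular $t$, use \eqref{Q}, \eqref{bdry}, the Gauss--Bonnet formula, \eqref{euler} and \eqref{flux}. They show that the expression in parentheses is at least
$$\psi(t)^2\Big(\sigma-2\pi\chi_0-\frac12\int_{\Sigma_t}R^-\Big)-4\psi'(t)^2J_\e .$$
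By the coarea formula and H\"older's inequality,
$$\int_0^1\!\int_{\Sigma_t}R^-\,dA\,dt\le\int_ER^-q\le\|R^-\|_{L^{3/2}(E)}J_\e^{1/3}.$$
Hence
$$(\sigma-2\pi\chi_0)\int_0^1\psi^2\le4J_\e\int_0^1\psi'^2+\frac12\|R^-\|_{L^{3/2}(E)}J_\e^{1/3}.$$
Let $\psi\to\sin\pi t$ in $W^{1,2}$, and then let $\e\to0$. This proves \eqref{bandineq}.
\end{proof}

\begin{theo}\label{universal}
If $R\ge0$, every ring satisfies $\mu(K)\le\frac14+\frac\pi4\tau(K)$.
\end{theo}

\begin{proof}
Let $f$ be a test function for a condenser $\cC$ as in the definition of $\tau$. Apply Lemma \ref{band} with $E=\Omega$, taking for $V_0$ and $V_1$ small connected neighborhoods of $A$ and $Z$. A separating surface meets $K$ in a cut, so by \eqref{twice} we may take $\sigma=16\pi\mu(K)$. Thus $16\pi\mu(K)\le4\pi+4\pi^2\Cp(\cC)$.
\end{proof}

By Proposition \ref{examples}(b), the constant $1/4$ is sharp.

\section{Sufficient conditions for the existence of horizons}

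We now show that a set which violates \eqref{bandineq} with $\chi_0=1$, at each of its points, lies inside a horizon. No sign is assumed for $R$, and we write $N=\|R^-\|_{L^{3/2}(\Omega)}$.

\begin{theo}\label{horizon}
Let $K$ be a continuum in the interior of $\Omega$. Suppose that for each $x\in K$ there is a condenser $\cC=(A,B,Z)$ with $x\in A$ and
\begin{equation}\label{criterion}
8\pi\lambda(\cC)>2\pi+4\pi^2\Cp(\cC)+N\Cp(\cC)^{1/3}.
\end{equation}
Then $K$ is enclosed by a smooth, closed, stable minimal surface in the interior of $\Omega$.
\end{theo}

For each $x\in K$, choose such a condenser and a test function $f$ whose energy $J=\int_\Omega|\nabla f|^3$ satisfies
\begin{equation}\label{criterion2}
8\pi\lambda(\cC)>2\pi+4\pi^2J+NJ^{1/3}.
\end{equation}
Let $V$ be the component of the interior of $\{f=0\}$ which contains $A$. Finitely many of the sets $V$ cover $K$. Their union $\mathcal V$ is a connected open neighborhood of $K$. We will prove that the minimal surface encloses all of $\mathcal V$.

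Call a compact smooth domain $E\subset\Omega$ \emph{simple} if it is simply connected and its boundary is connected and has nonnegative mean curvature. Thus $\Omega$ itself is simple. The next lemma says that the boundary of a simple domain containing $K$ cannot come close to $K$.

\begin{lemm}\label{notouch}
If $E$ is simple and $K\subset E\setminus\p E$, then $\mathcal V\subset E\setminus\p E$.
\end{lemm}

\begin{proof}
Suppose that one of the sets $V$ is not contained in $E\setminus\p E$. Let $\cC=(A,B,Z)$ and $f$ be the corresponding condenser and test function. Let $W$ be the component of the interior of $\{f=1\}$ which contains $Z$. Let $V_0$ be the component of $V\cap E$ containing $A$, and let $V_1$ be the component of $W\cap E$ containing $B$. Both are relatively open in $E$.

If $V_0$ missed $\p E$, it would be open and closed in $V$. Then $V=V_0\subset E\setminus\p E$, contrary to our assumption. So $V_0$ meets $\p E$. The set $W$ contains a point of $\p\Omega$, so it is not contained in $E\setminus\p E$ either. By the same argument, $V_1$ meets $\p E$.

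Let $\Sigma\subset E\setminus(V_0\cup V_1)$ be a surface as in Lemma \ref{band}. Every path in $K$ from $A$ to $B$ is a path in $E$ from $V_0$ to $V_1$. So $\Sigma\cap K$ is a cut, and $\frac12\int_\Sigma R^+\ge8\pi\lambda(\cC)$. Lemma \ref{band}, with $\chi_0=1$, now contradicts \eqref{criterion2}.
\end{proof}

We need two results on mean curvature flow. To state them, we regard $\Omega$ as a domain in a closed Riemannian three-manifold.

\begin{theo}[Brendle--Huisken \cite{BH}, Haslhofer--Ketover {\cite[\S7]{HK}}]\label{surgery}
For every $T>0$ and every large $H_0$ there is a mean curvature flow with surgery $\{\Omega_t\}_{0\le t\le T}$, with $\Omega_0=\Omega$, of the following kind. The $\Omega_t$ are compact smooth domains with strictly mean convex boundaries, which move by mean curvature flow except at finitely many times. At each of these times, finitely many disjoint solid necks of radius $O(1/H_0)$ are each replaced by two caps inside the neck. Then some components, whose boundaries have mean curvature at least $H_0$, are discarded.
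\end{theo}

\begin{theo}[White {\cite[Theorem 11.1]{W}}]\label{white}
Let $\mathcal F_t(\Omega)$ be the level set flow of $\Omega$. Then $\Omega_\infty=\bigcap_{t\ge0}\mathcal F_t(\Omega)$ has finitely many components, and the boundary of each is a smooth, closed, stable minimal surface.
\end{theo}

\begin{proof}[Proof of Theorem \ref{horizon}]
By Lemma \ref{notouch}, $\mathcal V$ lies in the interior of $\Omega$. Choose $d>0$ so that the closed $2d$-neighborhood of $K$ lies in $\mathcal V$. Fix $T>0$, and take a flow as in Theorem \ref{surgery}.

By the Riccati comparison, a component whose boundary has mean curvature at least $H_0$ has inradius $O(1/H_0)$. So if $H_0$ is large, every point removed at a surgery time lies within distance $d$ of the boundary just before the surgery.

All components of all the $\Omega_t$ are simple. Indeed, this holds at $t=0$, and the smooth flow is an isotopy. A surgery cuts a simply connected domain, bounded by a sphere, along a properly embedded disc. This produces two domains of the same kind.

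We claim that $\mathcal V\subset\Omega_t\setminus\p\Omega_t$ for all $t\in[0,T]$. Since $K$ is connected, by Lemma \ref{notouch} it suffices to show that $K\subset\Omega_t\setminus\p\Omega_t$. As long as this holds, the lemma also gives $\dist(K,\p\Omega_t)>2d$. By continuity, the boundary cannot reach $K$ during the smooth evolution. At a surgery time no point within distance $d$ of $K$ is removed, so $K$ is still in the interior afterwards. Then Lemma \ref{notouch} applies again. The claim follows by induction over the surgery times.

The level set flow agrees with the smooth flow while the latter exists, and it preserves inclusions. Surgeries only remove points. Hence $\Omega_T\subset\mathcal F_T(\Omega)$. As $T$ is arbitrary, $\mathcal V\subset\Omega_\infty$. So the connected open set $\mathcal V$ lies in the interior of one component of $\Omega_\infty$. By Theorem \ref{white}, the boundary of this component is a smooth, closed, stable minimal surface. It lies in the interior of $\Omega$ because $\p\Omega$ is strictly mean convex.
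\end{proof}

Combining Theorem \ref{horizon} with \eqref{twice}, we obtain the criterion announced in the introduction.

\begin{coro}\label{ringcor}
A ring $K$ is enclosed by a closed stable minimal surface if
\begin{equation}\label{ringineq}
\mu(K)>\frac18+\frac\pi4\,\tau(K)+\frac N{16\pi}\,\tau(K)^{1/3}.
\end{equation}
In particular, if $R\ge0$, this is so when $\mu(K)>\frac18+\frac\pi4\tau(K)$.
\end{coro}

The rings in Proposition \ref{examples}(b) satisfy this condition when $\e$ is small. By Proposition \ref{examples}(a), the statement is false if $1/8$ is replaced by a smaller number, whatever the coefficient of $\tau$.

\begin{rema}
The corollary can be put in the form used by Schoen and Yau, a lower bound for the density together with bounds on size. Suppose that $R\ge0$, that $\rho\ge\rho_0$ on $K$, and that every cross-section has area at least $a_0$. Suppose also that each point of $K$ has a condenser, as in the definition of $\tau$, which satisfies the hypotheses of \eqref{capbound}. Then $K$ is enclosed by a horizon provided
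$$\rho_0a_0>\frac18+\pi^2\Theta\Big(\frac1{T^2}+\frac1{3T^3}\Big),\qquad T=\log\frac L\ell .$$
\end{rema}

\begin{rema}
It is essential that the ring closes up. Replace the disc by a segment in the proof of Proposition \ref{examples}(a). The graph of $f_0$ then has deficit angle $2\pi(1-(1+\Lambda^2)^{-1/2})$ along the segment, and the smoothed metrics still have no closed minimal surface. So a rod with two ends can have a deficit angle close to $2\pi$ without producing a horizon.
\end{rema}

\section{On cosmic strings and the Brown--York mass}

The conclusion of Theorem \ref{horizon} concerns only the metric outside $K$. We may therefore change the metric inside $K$ before applying it. In this section we use this freedom in two ways.

The first is for singular metrics. Let $\Gamma$ be a smooth embedded closed curve in the interior of $\Omega$. We say that a smooth metric $g$ on $\Omega\setminus\Gamma$ has a \emph{string} along $\Gamma$, with deficit angle $2\pi(1-\alpha)$, if the following holds. In some tubular coordinates $(r,\varphi,z)$, with $\varphi\in\R/2\pi\mathbb Z$ and $z\in\R/b\mathbb Z$,
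$$g=g_\alpha+e,\qquad g_\alpha=dr^2+\alpha^2r^2d\varphi^2+dz^2,$$
where $\alpha>0$ and $|\nabla^je|\le Cr^{1-j}$ for $j=0,1,2$. Norms and derivatives are taken in $g_\alpha$.

\begin{theo}\label{string}
If $g$ has a string along $\Gamma$ with deficit angle greater than $\pi$, then $\Gamma$ is enclosed by a closed stable minimal surface in $\Omega\setminus\Gamma$.
\end{theo}

\begin{proof}
We have $\alpha<1/2$. Fix a smooth, rotationally symmetric metric of nonnegative curvature on the unit disc which equals $dr^2+\alpha^2r^2d\varphi^2$ near the boundary. Its total curvature is $2\pi(1-\alpha)$.

For small $\ell$, define a smooth metric $g_\ell$ on $\Omega$ as follows. On $\{r\le\ell\}$ it is the product of this disc, scaled by $\ell$, with the $z$-circle. On $\{\ell\le r\le2\ell\}$ it is $g_\alpha+\zeta(r/\ell)e$, where $\zeta$ is a fixed cut-off function equal to $0$ near $1$ and to $1$ near $2$. Elsewhere it is $g$.

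The scalar curvature of $g_\ell$ is nonnegative for $r\le\ell$. On the rest of the tube its absolute value is at most $C/r$. Since $r^{-3/2}$ is integrable, $N$ is bounded independently of $\ell$. Let $K=\{r\le2\ell\}$. By \eqref{warped}, $\mu(K)\ge(1-\alpha)/4>1/8$. By \eqref{thin}, $\tau(K)\to0$ as $\ell\to0$. So \eqref{ringineq} holds for small $\ell$. The resulting minimal surface lies outside $K$, where $g_\ell=g$.
\end{proof}

No energy condition was used in this proof. The second application is a quasi-local criterion in the spirit of \cite{ST}. Let $K$ be a ring whose boundary is isometric to the product of a meridian circle of length $a$ and a circle of length $b$. Suppose that the mean curvature of $\p K$, for the normal pointing out of $K$, is at most a constant $H_1$ with $0<aH_1<2\pi$. A Euclidean cylinder of circumference $a$ has mean curvature $H_0=2\pi/a$. So the Brown--York mass per unit length, $\frac1{8\pi}\oint(H_0-H)$, is at least
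$$\mu_{BY}=\frac{2\pi-aH_1}{8\pi}$$
along each meridian.

Let $D$ be the flat cone of angle $aH_1$ and radius $1/H_1$. Its boundary has length $a$ and geodesic curvature $H_1$. Let $\hat g$ be the metric obtained from $g$ by replacing $K$ with the product of $D$ and the circle of length $b$. Put $\hat\tau=\tau(K,\hat g)$. This number depends only on $H_1$ and on the geometry outside $K$.

\begin{theo}\label{brownyork}
With the above notation, suppose that $R\ge0$ outside $K$ and that
$$\mu_{BY}>\frac18+\frac\pi4\,\hat\tau .$$
Then $K$ is enclosed by a closed stable minimal surface of $(\Omega,g)$.
\end{theo}

\begin{proof}
Choose $\tau'>\hat\tau$ with $\mu_{BY}>\frac18+\frac\pi4\tau'$. Choose finitely many condensers as in the definition of $\tau$, with test functions of $\hat g$-energy less than $\tau'$, such that the associated sets $V$ cover $K$. Let $\mathcal V$ be the union of these sets.

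For small $\delta$ we smooth $\hat g$ in the $\delta$-neighborhoods of the core circle and of $\p K$. Near the core we round off the tip of $D$ as in the proof of Theorem \ref{string}. Along $\p K$, the mean curvature on the inner side is $H_1$, which is at least the mean curvature on the outer side. So Miao's smoothing \cite[Proposition 3.1]{Mi}, followed by a $C^2$ approximation, gives smooth metrics whose scalar curvature is bounded below independently of $\delta$.

The resulting metrics $g_\delta$ are uniformly bi-Lipschitz to $\hat g$ and agree with it outside a set whose volume tends to zero. Hence, as $\delta\to0$, the energies of the test functions converge to their $\hat g$-energies, and $N\to0$. By \eqref{warped}, $\mu(K,g_\delta)\ge\mu_{BY}$. By \eqref{twice}, the inequality \eqref{criterion2} holds in $g_\delta$ for each of the chosen test functions when $\delta$ is small.

The proof of Theorem \ref{horizon} now gives a closed stable minimal surface for $g_\delta$ which encloses $\mathcal V$. The neighborhood $\mathcal V$ of $K$ does not depend on $\delta$. So for small $\delta$ we have $g_\delta=g$ near this surface, and it is a horizon for $g$.
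\end{proof}

\end{document}
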